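\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\qnom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Asymptotically Optimal Grassmannian Codes and Covering Designs of Growing Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blackburn and Etzion proved by probabilistic methods that the packing bound and the covering bound in the Grassmannian $\cG_q(n,k)$ are asymptotically attained when $q$, $k$ and the radius are fixed. They asked for explicit codes, and for results in which $k$ grows with $n$. We construct explicit codes that attain the packing bound asymptotically whenever $k=o(n)$. For $k=\lfloor\alpha n\rfloor$ the relative gap is exponentially small in $1/\alpha$; we do not decide whether it vanishes. For covering designs we settle the whole range: for fixed $q$ and fixed positive radius, the covering bound is asymptotically attained if and only if $n-k$ tends to infinity.
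\end{abstract}

\section{Introduction}
\label{sec:introduction}

\IEEEPARstart{F}{or} a prime power $q$, the \emph{Grassmannian} $\cG_q(n,k)$ consists of the $k$-dimensional subspaces of $\F_q^n$. Its size is the Gaussian binomial coefficient $\qnom{n}{k}$, and it carries the \emph{subspace metric} $d_S(U,U')=2k-2\dim(U\cap U')$. Codes in this metric are used for error correction in random network coding~\cite{KoKs08}; see~\cite{Kurz} for a survey. Throughout the paper we write
\[
r=k-\delta .
\]
A code $\C\subseteq\cG_q(n,k)$ has minimum distance at least $2\delta+2$ precisely when no $r$-dimensional subspace lies in two codewords. The largest size of such a code is denoted by $\cA_q(n,2\delta+2,k)$. If instead every $r$-dimensional subspace lies in some member of $\C$, then $\C$ is a \emph{$q$-covering design}, and the smallest size of such a design is denoted by $\cC_q(n,k,r)$. A family with both properties is a \emph{Steiner structure}. Counting $r$-dimensional subspaces gives the \emph{packing bound} and the \emph{covering bound}
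\begin{equation}
\label{eq:bounds}
\cA_q(n,2\delta+2,k)\le P_q(n,k,r)\le \cC_q(n,k,r),
\qquad\text{where}\quad
P_q(n,k,r)=\frac{\qnom{n}{r}}{\qnom{k}{r}}=\frac{\qnom{n}{k}}{\qnom{n-k+\delta}{\delta}} .
\end{equation}
Passing to orthogonal complements shows that $\cA_q(n,2\delta+2,k)=\cA_q(n,2\delta+2,n-k)$, so for codes we may assume that $k\le n/2$.

Blackburn and Etzion~\cite{BlEt12} proved that both bounds in~\eqref{eq:bounds} are asymptotically attained when $q$, $k$ and $\delta$ are fixed and $n\to\infty$. Their proof applies a theorem of Vu~\cite{Vu} on matchings in hypergraphs; as noted in~\cite{HeKu17}, the leading term can also be obtained from the work of Frankl and R\"odl~\cite{FrRo85}. They posed two problems, which are taken up again in~\cite[Section~12]{Etz13}. The first is to construct such codes explicitly. The second is to treat the case in which $q$ and $\delta$ are fixed while $k$ and $n-k$ both grow.

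Keevash, Sah and Sawhney~\cite{KSS} have since shown that, for fixed $q$, $k$ and $r$, Steiner structures exist for all large $n$ that satisfy the divisibility conditions. Their proof is also probabilistic. The relevant hypergraph has edges of size $\qnom{k}{r}\ge q^{k-1}$, so the matching theorem of~\cite{ABKV03}, suggested in~\cite{BlEt12} for slowly growing $k$, cannot reach beyond $k=O(\log n)$. For larger $k$ and fixed $q$ and $\delta$, the constructions known to us lose a constant factor. The basic one is the lifted maximum rank distance (MRD) code~\cite{SKK08}, of size $q^{(n-k)r}$. For $q=2$, $\delta=1$ and large $k$ this is about $0.5776$ times the packing bound. Heinlein and Kurz~\cite{HeKu17} analyse this gap and its improvements.

Our first theorem solves the first problem, and solves the second for all $k=o(n)$.

\begin{theorem}
\label{thm:packing}
Let $q$ be a prime power, let $1\le\delta<k$, and let $n=(m+1)k+s$ for integers $m\ge1$ and $s\ge0$. There is an explicit code $\C\subseteq\cG_q(n,k)$ of minimum distance at least $2\delta+2$ with
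\begin{equation}
\label{eq:main}
|\C|\ge\left(1-\frac{q}{q-1}\left(q^{-(\delta+1)m}+q^{-(s+\delta+1)}\right)\right)P_q(n,k,r).
\end{equation}
Consequently, whenever $1\le\delta<k\le n/2$,
\begin{equation}
\label{eq:simple}
1-4q^{-(\delta+1)m}\le\frac{\cA_q(n,2\delta+2,k)}{P_q(n,k,r)}\le 1,
\qquad\text{where}\quad
m=\left\lfloor\frac{n-k+\delta+1}{k+\delta+1}\right\rfloor\ge\left\lfloor\frac{n}{2k}\right\rfloor .
\end{equation}
In particular, $\cA_q(n,2\delta+2,k)\sim P_q(n,k,r)$ if $k=o(n)$, uniformly in $q$ and $\delta$.
\end{theorem}

The theorem also gives a bound when $k$ is proportional to $n$.

\begin{cor}
\label{cor:linear}
Fix $q$, $\delta\ge1$ and $0<\alpha<1/2$, and let $k=\lfloor\alpha n\rfloor$. Then
\[
\liminf_{n\to\infty}\frac{\cA_q(n,2\delta+2,k)}{P_q(n,k,r)}\ge 1-\frac{q}{q-1}\,q^{-(\delta+1)(\lceil1/\alpha\rceil-2)} .
\]
\end{cor}

For $q=2$ and minimum distance $4$, the right hand side is at least $7/8$ when $\alpha<1/3$, at least $31/32$ when $\alpha<1/4$, and at least $127/128$ when $\alpha<1/5$.

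The codes are built from the MRD codes of Delsarte~\cite{Del78} and Gabidulin~\cite{Gab85}. We lift such a code so that its words are larger than we need, and intersect the words with a subspace. Most of the intersections have dimension exactly $k$, and none is smaller. Those that are too large are treated again in the same way, using $k$ fresh coordinates each time.

Several ingredients are known. The view of a lifted MRD code as a transversal design is due to Etzion and Silberstein~\cite{EtSi13}. On words that already have dimension $k$, our step is the lifting used in the linkage construction~\cite{GLT16,SiTr15}. Intersecting codewords with a subspace is a standard way to obtain codes of mixed dimension~\cite{HKK16}, and truncating and inflating transversal designs is classical for set systems~\cite{Wil74}. What appears to be new is the repetition of this step on the oversized words, and the proof that their share decays geometrically.

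For $q$-covering designs, the earlier asymptotic results of~\cite{BlEt12,KSS} concern fixed $k$, or fixed $n-k$ and $r$; constructions for particular families are given in~\cite{EtVa11a,Etz14}. Our second theorem places no restriction on $q$, $k$ or $r$.

\begin{theorem}
\label{thm:covering}
Let $q$ be a prime power and let $1\le r<k<n$. Then $\cC_q(n,k,r)\le 3P_q(n,k,r)$. Moreover, if $u$ is a positive integer and $n-k\ge u(u+2)$, then
\[
\cC_q(n,k,r)\le\left(1+16q^{-u}\right)P_q(n,k,r).
\]
In particular, $\cC_q(n,k,r)\sim P_q(n,k,r)$ as $n-k\to\infty$, uniformly in $q$, $k$ and $r$.
\end{theorem}

Section~\ref{sec:main} contains the proofs of these results. Section~\ref{sec:large_k} deals with $k$ close to $n$. There we show that the condition $n-k\to\infty$ is necessary when $q$ and $\delta$ are fixed, and we deduce the asymptotics of $q$-Tur\'an densities. Section~\ref{sec:directions} describes what remains open.

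\section{Proofs of the main Theorems}
\label{sec:main}

Subspaces, dimensions and linear maps are taken over $\F_q$. We write $[a]=(q^a-1)/(q-1)$, and we set $\qnom{a}{b}=0$ for $b>a$. We often use the inequality $[a]/[b]\le q^{a-b}$, valid for $0\le a\le b$ and $b\ge1$.

We begin with a standard lemma on linearized polynomials. Let $r\ge1$, let $E$ be an extension of $\F_q$ of degree greater than $r$, and let $\Tr:E\to\F_q$ be the trace. Let $\cL_0$ be the set of the $|E|^r$ polynomials $\sum_{i=0}^{r-1}a_ix^{q^i}$ with $a_i\in E$, and put
\[
\cL=x^{q^r}+\cL_0 .
\]
Each of these polynomials defines a linear map $E\to E$.

\begin{lemma}
\label{lem:interpolation}
\begin{enumerate}
\item[(a)] If $T\subseteq E$ is a subspace of dimension $r$ and $F:T\to E$ is linear, then exactly one $L\in\cL$ agrees with $F$ on $T$.
\item[(b)] Let $\Lambda\subseteq E$ be a subspace of dimension $u$. The number of $L\in\cL$ such that $\Tr(\lambda L(x))=0$ for all $\lambda\in\Lambda$ and all $x\in E$ is $|E|^{r-u}$ if $u\le r$, and is $0$ if $u>r$.
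\end{enumerate}
\end{lemma}

\begin{IEEEproof}
A nonzero member of $\cL_0$ has at most $q^{r-1}$ roots. Hence restriction to an $r$-dimensional subspace $T$ is injective on $\cL_0$. There are $|E|^r$ linear maps $T\to E$, so the restriction is a bijection, and (a) follows. It also follows that for $u\le r$, each linear map from a $u$-dimensional subspace to $E$ is the restriction of exactly $|E|^{r-u}$ members of $\cL_0$.

For (b), let $L=x^{q^r}+\sum_{i<r}a_ix^{q^i}$. The trace is invariant under $y\mapsto y^q$, so
\[
\Tr(\lambda L(x))=\Tr\left(x^{q^r}\left(\lambda+M(\lambda^q)\right)\right),
\qquad\text{where}\quad M(y)=\sum_{l=0}^{r-1}a_{r-1-l}^{q^{l+1}}\,y^{q^l}.
\]
The map $L\mapsto M$ is a bijection from $\cL$ to $\cL_0$. The condition in (b) says that $\lambda+M(\lambda^q)=0$ for all $\lambda\in\Lambda$. If $u\le r$, this prescribes the restriction of $M$ to the $u$-dimensional subspace $\{\lambda^q:\lambda\in\Lambda\}$, which leaves $|E|^{r-u}$ choices. If $u>r$ there is no solution, because $x+M(x^q)$ is a nonzero polynomial of degree at most $q^r$.
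\end{IEEEproof}

We now describe one step of the construction. Let $1\le\delta<k$. Let $B$ be a vector space of dimension $k+j$, where $j\ge0$, and let $Y$ be a vector space of dimension $k$. Identify $B$ with the field $E=\F_{q^{k+j}}$, and identify $Y$ with a $k$-dimensional subspace of $E$. The direct sum $B\oplus Y$ then becomes $E\times Y$. For $L\in\cL$ define
\begin{equation}
\label{eq:step}
B_L=\{(x,L(x)) : x\in E,\ L(x)\in Y\}\subseteq B\oplus Y .
\end{equation}

\begin{lemma}
\label{lem:step}
\begin{enumerate}
\item[(a)] Each $B_L$ meets the summand $Y$ trivially, and $\dim B_L=k+j_L$ with $0\le j_L\le j$.
\item[(b)] Each $r$-dimensional subspace of $B\oplus Y$ that meets the summand $Y$ trivially lies in $B_L$ for exactly one $L\in\cL$.
\item[(c)] We have
\[
\sum_{L\in\cL}[j_L]\qnom{k+j_L}{r}\le q^{rk-(j+\delta)}\,[j]\qnom{k+j}{r}.
\]
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
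For a linear map $H:E\to E/Y$, let $K(H)$ be the space of linear functionals on $E/Y$ that vanish on the image of $H$, and put $c(H)=\dim K(H)$. Since $\dim E/Y=j$, we have $0\le c(H)\le j$ and $\dim\ker H=k+c(H)$. Let $\bar L:E\to E/Y$ be the map induced by $L$. Then $B_L$ is the graph of $L$ over $\ker\bar L$. This proves (a), with $j_L=c(\bar L)$.

A subspace as in (b) is the graph of a linear map $F:T\to Y$, where $T\subseteq E$ has dimension $r$. It lies in $B_L$ if and only if $L$ agrees with $F$ on $T$. So (b) follows from Lemma~\ref{lem:interpolation}(a).

Both sides of (c) vanish when $j=0$, so assume that $j\ge1$. We compare $\bar L$ with a uniformly random linear map $H:E\to E/Y$. The functionals on $E/Y$ are the maps $y+Y\mapsto\Tr(\lambda y)$, where $\lambda$ is orthogonal to $Y$ under the trace form. By Lemma~\ref{lem:interpolation}(b), a given $u$-dimensional space of such functionals lies in $K(\bar L)$ for at most $|E|^{r-u}$ choices of $L$. It lies in $K(H)$ with probability exactly $|E|^{-u}$. Summing over all such spaces gives
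\begin{equation}
\label{eq:moments}
\sum_{L\in\cL}\qnom{j_L}{u}\le |E|^r\;\mathbb{E}\qnom{c(H)}{u}
\qquad\text{for every }u\ge0 .
\end{equation}

Put $f(c)=[c]\qnom{k+c}{r}$. Up to a positive constant, $f(c)$ is a product of factors $q^{a+c}-1$ with $a\ge0$. For all integers $a,c,u\ge0$ we have
\[
(q^{a+c}-1)\qnom{c}{u}=(q^{a+u}-1)\qnom{c}{u}+q^{a+u}(q^{u+1}-1)\qnom{c}{u+1}.
\]
Starting from $1=\qnom{c}{0}$ and multiplying by one factor at a time, we see that $f$ is a linear combination, with nonnegative coefficients, of the functions $c\mapsto\qnom{c}{u}$. Hence~\eqref{eq:moments} gives
\[
\sum_{L\in\cL}f(j_L)\le|E|^r\;\mathbb{E}f(c(H)).
\]

The number $f(c(H))$ counts the pairs consisting of a $1$-dimensional subspace of $K(H)$ and an $r$-dimensional subspace $T$ of $\ker H$. There are $[j]\qnom{k+j}{r}$ candidate pairs. Fix one, and choose coordinates on $E/Y$ so that the first coordinate spans the given $1$-dimensional space. The pair is counted when the first coordinate of $H$ is identically zero and the other $j-1$ coordinates vanish on $T$. This has probability
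\[
q^{-(k+j)}q^{-r(j-1)}=q^{-rj-(j+\delta)}.
\]
Since $|E|^r=q^{rk+rj}$, part (c) follows.
\end{IEEEproof}

Repeating the step gives a family of subspaces of mixed dimension, from which both main theorems will be derived.

\begin{proposition}
\label{prop:blocks}
Let $1\le\delta<k$ and $n=(m+1)k+s$, with $m\ge1$ and $s\ge0$. There are a subspace $W\subseteq\F_q^n$ of dimension $mk$ and a family $\cB$ of subspaces of $\F_q^n$, each of dimension at least $k$, with the following properties.
\begin{enumerate}
\item[(a)] Each member of $\cB$ meets $W$ trivially. Each $r$-dimensional subspace that meets $W$ trivially lies in exactly one member of $\cB$.
\item[(b)] We have
\[
\sum_{B\in\cB,\ \dim B>k}\qnom{\dim B}{r}\le\frac{q}{q-1}\,q^{-(\delta+1)m}\qnom{n}{r}.
\]
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
Write $\F_q^n=Z\oplus Y_1\oplus\dots\oplus Y_m$, where $\dim Z=k+s$ and $\dim Y_i=k$. Put $W_i=Y_1\oplus\dots\oplus Y_i$ and $V_i=Z\oplus W_i$. Let $\cB_0=\{Z\}$. For $1\le i\le m$, let $\cB_i$ consist of all the subspaces $B_L\subseteq B\oplus Y_i$ given by~\eqref{eq:step}, as $B$ runs through $\cB_{i-1}$. By Lemma~\ref{lem:step}(a) they all have dimension at least $k$. We take $W=W_m$ and $\cB=\cB_m$.

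We prove by induction on $i$ that (a) holds for $\cB_i$ and $W_i$ inside $V_i$. This is clear for $i=0$. Let $i\ge1$. If $(x,L(x))\in B_L$ lies in $W_i$, then $x\in B\cap W_{i-1}$, so $x=0$. Thus $B_L$ meets $W_i$ trivially. Now let $T\subseteq V_i$ have dimension $r$ and meet $W_i$ trivially. Its projection $T'$ to $V_{i-1}$ along $Y_i$ has dimension $r$ and meets $W_{i-1}$ trivially. We have $T\subseteq B\oplus Y_i$ if and only if $T'\subseteq B$, and this holds for exactly one $B\in\cB_{i-1}$. By Lemma~\ref{lem:step}(b), $T$ lies in $B_L$ for exactly one pair $(B,L)$. In particular, different pairs give different subspaces. This proves (a).

For (b), define
\[
\Phi_i=\frac{1}{q^{rki}\qnom{k+s}{r}}\sum_{B\in\cB_i}[\dim B-k]\qnom{\dim B}{r}.
\]
Lemma~\ref{lem:step}(c) with $j=s$ gives
\[
\Phi_1\le q^{-(s+\delta)}[s]\le\frac{q^{-\delta}}{q-1}.
\]
Let $i\ge2$. A member of $\cB_{i-1}$ of dimension $k$ contributes nothing to $\Phi_{i-1}$, and the subspaces built from it contribute nothing to $\Phi_i$. Every other member has $j\ge1$, so Lemma~\ref{lem:step}(c) gives $\Phi_i\le q^{-(\delta+1)}\Phi_{i-1}$. Therefore
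\[
\Phi_m\le\frac{q}{q-1}\,q^{-(\delta+1)m}.
\]
The number $q^{rkm}\qnom{k+s}{r}$ counts the $r$-dimensional subspaces that meet $W$ trivially, so it is at most $\qnom{n}{r}$. Since $[\dim B-k]\ge1$ whenever $\dim B>k$, part (b) follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:packing}]
Let $\C$ consist of the members of $\cB$ that have dimension exactly $k$. By Proposition~\ref{prop:blocks}(a), no $r$-dimensional subspace lies in two of them, so the minimum distance is at least $2\delta+2$.

An $r$-dimensional subspace that lies in no codeword either lies in a member of $\cB$ of dimension greater than $k$, or contains one of the $[mk]$ one-dimensional subspaces of $W$. Proposition~\ref{prop:blocks}(b) bounds the number of the first kind. The proportion of $r$-dimensional subspaces of the second kind is at most
\[
\frac{[mk]\,[r]}{[n]}\le q^{-(k+s)}\frac{q^r}{q-1}=\frac{q}{q-1}\,q^{-(s+\delta+1)}.
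\]
The codewords contain $|\C|\qnom{k}{r}$ distinct $r$-dimensional subspaces, and~\eqref{eq:main} follows.

Now let $n\ge2k$ and take $m$ as in~\eqref{eq:simple}. Then
\[
m=1+\left\lfloor\frac{n-2k}{k+\delta+1}\right\rfloor\ge\left\lfloor\frac{n}{2k}\right\rfloor\ge1,
\]
because $\delta+1\le k$. Also $s=n-(m+1)k\ge(m-1)(\delta+1)$. Hence $s+\delta+1\ge(\delta+1)m$, and~\eqref{eq:simple} follows from~\eqref{eq:main} and~\eqref{eq:bounds}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Corollary~\ref{cor:linear}]
Apply~\eqref{eq:main} with $m=\lceil1/\alpha\rceil-2\ge1$. Since $(m+1)\alpha<1$, we have $s=n-(m+1)k\to\infty$.
\end{IEEEproof}

We turn to covering designs. We use three known facts, all of which can be found in~\cite{EtVa11a} and in~\cite[Section~2]{Etz14}. For $1\le r\le k\le n$,
\begin{align}
\cC_q(n,k,1)&=\left\lceil [n]/[k]\right\rceil, \label{eq:points}\\
\cC_q(n+1,k+1,r)&\le\cC_q(n,k,r), \label{eq:lengthen}\\
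\cC_q(n,k,r)&\ge\frac{[n]}{[k]}\,\cC_q(n-1,k-1,r-1). \label{eq:schonheim}
\end{align}
The first goes back to Beutelspacher~\cite{Beu79}, and the last is the Sch\"onheim bound.

It is convenient to use $N=n-k$, $r$ and $\delta$ as the parameters. For integers $N,r,\delta\ge0$, with $k=r+\delta$ and $n=k+N$, put
\begin{equation}
\label{eq:product}
p(N,r,\delta)=P_q(n,k,r)=\prod_{i=\delta+1}^{\delta+r}\frac{q^{N+i}-1}{q^i-1},
\qquad
\rho(N,r,\delta)=\frac{\cC_q(n,k,r)}{P_q(n,k,r)} .
\end{equation}
The factor with index $i$ lies between $q^N$ and $q^N/(1-q^{-i})$. Note that $\rho=1$ if $N=0$ or $r=0$.

The next lemma removes several dimensions at once. The construction for one dimension is due to Etzion and Vardy~\cite{EtVa11a}, and Pikhurko~\cite{Pik25} uses a recursion of a similar kind for Tur\'an systems of sets.

\begin{lemma}
\label{lem:recursion}
If $N\ge1$ and $1\le r'\le r$, then
\begin{equation}
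\label{eq:recursion}
\rho(N,r,\delta)\le\rho(N,r',\delta)+\frac{q^{-r'}}{q-1}\,\rho(N-1,r,\delta).
\end{equation}
Moreover, $\rho(N,r,\delta)\le3$ for all $N,r,\delta\ge0$.
\end{lemma}

\begin{IEEEproof}
Put $a=r-r'$, and fix a subspace $X$ of codimension $a$ in $V=\F_q^n$. Choose a smallest family of $(k-a)$-dimensional subspaces of $X$ that covers the $r'$-dimensional subspaces of $X$. For each member $U'$, take all $k$-dimensional subspaces $U$ with $U\cap X=U'$. These correspond to the complements of $X/U'$ in $V/U'$, so there are $q^{aN}$ of them.

Let $T$ have dimension $r$. If $T+X=V$, then $T\cap X$ has dimension $r'$ and lies in some $U'$. In this case $T+U'$ has dimension $k$ and meets $X$ in $U'$, so $T$ is covered. Otherwise $T$ lies in one of the $[a]$ hyperplanes that contain $X$. Adding a smallest covering design in each of these hyperplanes, we obtain
\[
\cC_q(n,k,r)\le q^{aN}\,\cC_q(n-a,k-a,r')+[a]\,\cC_q(n-1,k,r).
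\]
By~\eqref{eq:product}, $q^{aN}p(N,r',\delta)\le p(N,r,\delta)$. Also
\[
[a]\,\frac{p(N-1,r,\delta)}{p(N,r,\delta)}=[a]\,\frac{[n-r]}{[n]}\le\frac{q^{a-r}}{q-1}=\frac{q^{-r'}}{q-1}.
\]
This proves~\eqref{eq:recursion}.

For $N\ge1$ we have $p(N,1,\delta)\ge2$, so~\eqref{eq:points} gives $\rho(N,1,\delta)\le3/2$. Taking $r'=1$ in~\eqref{eq:recursion} yields $\rho(N,r,\delta)\le\frac32+\frac12\rho(N-1,r,\delta)$ for $r\ge1$. The bound $\rho\le3$ follows by induction on $N$.
\end{IEEEproof}

\begin{lemma}
\label{lem:complete}
Let $r,\delta\ge1$ and $N=mk+s$, where $k=r+\delta$, $m\ge1$ and $s\ge0$. Then
\[
\rho(N,r,\delta)\le1+6q^{-(\delta+1)m}+3q^{-s}.
\]
\end{lemma}

\begin{IEEEproof}
Write $P=P_q(n,k,r)$, and take $W$ and $\cB$ from Proposition~\ref{prop:blocks}. We build a covering design in three parts.

First take the members of $\cB$ of dimension $k$. They form a code, so there are at most $P$ of them.

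Next, in each $B\in\cB$ of dimension greater than $k$, take a smallest covering design of $B$. By Lemma~\ref{lem:recursion} it has at most $3\qnom{\dim B}{r}/\qnom{k}{r}$ members. By Proposition~\ref{prop:blocks}(b), this part has at most $6q^{-(\delta+1)m}P$ members in total.

Finally, for each $1$-dimensional subspace $D\subseteq W$, take a smallest covering design with parameters $(n-1,k-1,r-1)$ in $\F_q^n/D$, and take the preimages of its members. These cover all $r$-dimensional subspaces that contain $D$. By Lemma~\ref{lem:recursion}, the size of this part is at most
\[
3\,[mk]\,P_q(n-1,k-1,r-1)=3\,\frac{[mk]\,[k]}{[n]}\,P\le3q^{-s}P.
\]
By Proposition~\ref{prop:blocks}(a), the three parts together cover every $r$-dimensional subspace.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:covering}]
The first assertion is part of Lemma~\ref{lem:recursion}. Let $N\ge u(u+2)$ and put $\varepsilon=q^{-u}$. If $\varepsilon\ge1/8$ then $1+16\varepsilon\ge3$ and there is nothing more to prove. So assume that $\varepsilon<1/8$.

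Suppose first that $r\le u$ and $\delta\le u$, so that $k\le2u$. Take $m=\lceil u/2\rceil$. Then $(\delta+1)m\ge u$ and $s=N-mk\ge N-u(u+1)\ge u$. Lemma~\ref{lem:complete} gives $\rho(N,r,\delta)\le1+9\varepsilon$.

Suppose next that $r>u$ and $\delta\le u$. Lemma~\ref{lem:recursion} with $r'=u$, together with the first case, gives
\[
\rho(N,r,\delta)\le(1+9\varepsilon)+3\varepsilon=1+12\varepsilon .
\]

Suppose finally that $\delta>u$. By~\eqref{eq:lengthen}, the covering number does not increase when $\delta$ grows with $N$ and $r$ fixed. By~\eqref{eq:product},
\[
\frac{p(N,r,u)}{p(N,r,\delta)}\le\prod_{i>u}\frac{1}{1-q^{-i}}\le\Bigl(1-\sum_{i>u}q^{-i}\Bigr)^{-1}\le\frac{1}{1-\varepsilon}.
\]
Using the first two cases, we conclude that
\[
\rho(N,r,\delta)\le\frac{\rho(N,r,u)}{1-\varepsilon}\le\frac{1+12\varepsilon}{1-\varepsilon}\le1+16\varepsilon .
\]
\end{IEEEproof}

\section{The case of large $k$}
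\label{sec:large_k}

We now consider subspaces whose codimension is small compared with $n$. For codes, taking orthogonal complements in Theorem~\ref{thm:packing} gives the following extension of~\cite[Corollary~1]{BlEt12}, in which $t$ was fixed.

\begin{cor}
If $1\le\delta<t$ and $t=o(n)$, then $\cA_q(n,2\delta+2,n-t)\sim P_q(n,t,t-\delta)$, uniformly in $q$ and $\delta$.
\end{cor}

For covering designs, Theorem~\ref{thm:covering} already applies however slowly $n-k$ grows. A short argument shows that some growth is needed.

\begin{lemma}
\label{lem:converse}
Let $N,\delta\ge1$. Then $\rho(N,r,\delta)$ is a nondecreasing function of $r$, and $\rho(N,r,\delta)>1$ for $r\ge N$.
\end{lemma}

\begin{IEEEproof}
Monotonicity follows on dividing~\eqref{eq:schonheim} by $P_q(n,k,r)$. Suppose that $r\ge N$ and $\rho(N,r,\delta)=1$. A smallest covering design is then a Steiner structure. So it is a code of minimum distance at least $2\delta+2$ and size $P_q(n,k,r)>1$.

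If $\delta\ge N$, any two $k$-dimensional subspaces meet in dimension at least $k-N\ge r$, which is a contradiction. If $\delta<N$, we apply the packing bound~\eqref{eq:bounds} to the orthogonal complements of the codewords. This gives
\[
\frac{\qnom{n}{k}}{\qnom{N+\delta}{\delta}}=P_q(n,k,r)\le P_q(n,N,N-\delta)=\frac{\qnom{n}{k}}{\qnom{k+\delta}{\delta}},
\]
which is false because $k>N$.
\end{IEEEproof}

\begin{theorem}
\label{thm:iff}
Fix $q$ and $\delta\ge1$, and let $k=k(n)$ satisfy $\delta<k<n$. Then $\cC_q(n,k,k-\delta)\sim P_q(n,k,k-\delta)$ as $n\to\infty$ if and only if $n-k\to\infty$.
\end{theorem}

\begin{IEEEproof}
Sufficiency is contained in Theorem~\ref{thm:covering}. If $n-k$ does not tend to infinity, it takes a constant value $N\ge1$ along a subsequence, and $r\to\infty$ along this subsequence. By Lemma~\ref{lem:converse}, the ratio is then eventually at least the constant $\rho(N,N,\delta)>1$.
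\end{IEEEproof}

These results have a natural dual form. Let $\cT_q(n,N+\delta,N)$ be the smallest size of a family of $N$-dimensional subspaces of $\F_q^n$ such that every $(N+\delta)$-dimensional subspace contains a member. Such a family is a \emph{$q$-Tur\'an design}. Taking orthogonal complements gives $\cT_q(n,N+\delta,N)=\cC_q(n,n-N,n-N-\delta)$, as in~\cite{EtVa11a}. Hence, by~\eqref{eq:bounds},
\[
\frac{\cT_q(n,N+\delta,N)}{\qnom{n}{N}}=\frac{\rho(N,n-N-\delta,\delta)}{\qnom{N+\delta}{\delta}} .
\]
By Lemma~\ref{lem:converse} this has a limit $\tau_q(N,\delta)$ as $n\to\infty$, the \emph{$q$-Tur\'an density}. The case $N=2$, $\delta=1$ is studied in~\cite{KNS24}. Theorem~\ref{thm:covering} and Lemma~\ref{lem:converse} determine the density asymptotically for large $N$.

\begin{cor}
Let $\delta,u\ge1$ and $N\ge u(u+2)$. Then
\[
1<\tau_q(N,\delta)\qnom{N+\delta}{\delta}\le1+16q^{-u}.
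\]
\end{cor}

For set systems and fixed $\delta$, Pikhurko~\cite{Pik25} proved that the corresponding product is bounded as $N\to\infty$. For subspaces it tends to $1$.

\section{Comments and Research directions}
\label{sec:directions}

The codes of Theorem~\ref{thm:packing} involve no choices beyond bases and models of the fields. A codeword is specified by $m$ linearized polynomials. The member of $\cB$ that contains a given $r$-dimensional subspace is found by $m$ interpolations.

As an example, take $n=10$, $k=3$, $\delta=1$, $m=2$ and $s=1$. By Lemma~\ref{lem:interpolation}(b), the first step gives $q^8-q^4$ subspaces of dimension $3$ and $q^4$ subspaces of dimension $4$. In the second step, each of the former gives $q^6$ codewords and each of the latter gives $q^8-q^4$. Thus
\[
\cA_q(10,4,3)\ge q^{14}+q^{12}-q^{10}-q^8 .
\]
The packing bound is $q^{14}+q^{12}+O(q^{11})$, whereas the lifted MRD code has $q^{14}$ words.

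For fixed $q$, $\delta$ and $k\ge3$, the relative error in~\eqref{eq:simple} is $O(q^{-(\delta+1)n/(k+\delta+1)})$. This improves the error $n^{O(1)}q^{-n/(\ell-1)}$ obtained in~\cite{BlEt12}, where $\ell=\qnom{k}{r}$. For fixed $k$ and large $n$ satisfying the divisibility conditions, the non-explicit result of~\cite{KSS} is of course stronger, since it has no error at all.

The natural complete statement for codes would be that $\cA_q(n,2\delta+2,k)\sim P_q(n,k,r)$ as $n\to\infty$, uniformly for $\delta<k\le n/2$. We have neither proved nor disproved it. By~\eqref{eq:simple}, the ratio tends to $1$ as soon as one of $q$, $\delta$ and $n/k$ tends to infinity. So the only remaining case is that of fixed $q$ and $\delta$, with $k$ proportional to $n$. There Corollary~\ref{cor:linear} leaves a gap that is exponentially small in $n/k$. The gap arises because each step of the construction uses $k$ coordinates, so that only boundedly many steps are available. For $2k\le n\le3k$ our codes are no larger than lifted MRD codes, and the case $n=2k$ seems to need a different idea.

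For covering designs the leading term is now known whenever $n-k\to\infty$, and the open question is the size of the error. Theorem~\ref{thm:covering} bounds the relative error by $q^{-\sqrt{n-k}+O(1)}$. On the other hand, \eqref{eq:points} shows that it can be as large as about $q^{-(n-k)}$, when $r=1$ and $k$ is large. It would be interesting to know whether a bound $q^{-c(n-k)}$ holds for all parameters, with an absolute constant $c>0$.

\end{document}
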